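# Sharp small cap decoupling for nondegenerate curves with any number of thick directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $N^\varepsilon$, the $(\ell^q,L^p)$ small cap decoupling constant of a nondegenerate curve in $\mathbb R^n$, for all $n$, all $2\le q\le p<\infty$ and all thicknesses $\delta_2\le\dots\le\delta_n$. In general dimension this was known only for the moment curve thickened in one direction. We deduce Demeter's square root cancellation conjecture for general curves in $\mathbb R^4$ and its analogue in every dimension. We also prove Wooley's extended main conjecture for a family of boxes with any number of short sides.

## 1. Introduction

Write $e(x)=e^{2\pi ix}$ and $s_k=k(k+1)/2$. For $|a_k|\le1$ and $\mathfrak B\subset[0,1]^n$, consider the estimate
$$\int_{\mathfrak B}\Big|\sum_{k\le N}a_ke(kx_1+\dots+k^nx_n)\Big|^pdx\lesssim_\varepsilon N^\varepsilon\big(|\mathfrak B|N^{p/2}+N^{p-s_n}\big).\tag{1.1}$$
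For $\mathfrak B=[0,1]^n$ this is Vinogradov's mean value theorem [BDG, W1]. Wooley [W2, Conjecture 8.2] conjectured (1.1), with $a_k=1$, for every measurable $\mathfrak B$ with $|\mathfrak B|\gg N^{1-s_n/2}$. For boxes this is a *small cap decoupling* problem [DGW]: each short side of the box thickens the frequency curve in one direction.

### 1.1. Previous results

**One short side.** Demeter, Guth and Wang [DGW] conjectured (1.1), with $a_k=1$, for $[0,1]^{n-1}\times[0,N^{-\beta}]$ and $\beta\le n-1$. They proved it for $n=2$, and for $n=3$ with $\beta\le3/2$. Guth and Maldague [GM] proved the conjecture for $n=3$, and Maldague and Oh [MO] treated larger $\beta$. Jeong and Oh [JO] recently proved (1.1) for these boxes when $n\ge4$ and $0\le\beta\le n$, together with the corresponding $(\ell^p,L^p)$ decoupling for the moment curve. For the parabola, $(\ell^q,L^p)$ estimates are in [FGM]. Oh and Yeon [OY] study the case where $x_{n-1}$ is short.

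**Two short sides in $\mathbb R^4$.** Let $\gamma=(t,t^2,\phi_3,\phi_4)$ be analytic, with nondegeneracy conditions which imply
$$\phi_3'''\neq0,\qquad \phi_3'''\phi_4''''-\phi_3''''\phi_4'''\ne0\qquad\text{on }[\tfrac12,1].\tag{1.2}$$
Let $11\le p\le12$, $\alpha\ge\beta\ge0$, $\alpha+\beta=p/2-3$, and $\Omega=[0,N]\times[0,N^2]\times[0,N^\alpha]\times[0,N^\beta]$. Demeter [D, Conjectures 1.1 and 8.1] conjectured that
$$\frac1{|\Omega|}\int_\Omega\Big|\sum_{N/2<k\le N}e\big(x\cdot\gamma(k/N)\big)\Big|^pdx\lesssim_\varepsilon N^{p/2+\varepsilon}.\tag{1.3}$$
The case $p=12$, $\alpha=2$ is the mean value behind Bourgain's bound for $\zeta(\frac12+it)$ [B]. Demeter proved the cases $p=12$, $3/2\le\alpha\le2$. For the particular curve $(t,t^2,t^3,t^4)$, the conjecture was completed by Glidewell [G] and in [Q]. Some related estimates in dimension five are in [DL].

To our knowledge, (1.3) was open for general curves, and no sharp theorem with several thick directions was known in general dimension. The latter problem includes the ordinary $R^{-1}$-neighbourhood of a curve.

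### 1.2. New results

Call $\gamma\in C^{n+1}([0,1];\mathbb R^n)$ *admissible* if $\gamma_1(t)=t$ and no leading principal minor of the matrix $(\gamma'(t),\dots,\gamma^{(n)}(t))$ vanishes. This matrix then factors uniquely as $L(t)U(t)$, where $L$ is lower triangular with unit diagonal and $U$ is upper triangular. For the moment curve, the columns of $L$ are $\gamma^{(j)}/j!$. Any other fixed compact parameter interval reduces to $[0,1]$ by an affine change of variables.

Given $0=\delta_1\le\delta_2\le\dots\le\delta_n$, put
$$w_j(\sigma)=\max(\sigma^j,\delta_j),\qquad v(\sigma)=\prod_{j=1}^nw_j(\sigma).$$
For an interval $I$ with left endpoint $t_I$, put
$$\theta_I=L(t_I)\prod_{j=1}^n\big[-w_j(|I|),w_j(|I|)\big].$$
By §2.1, the cap $\gamma(t_I)+C\theta_I$ contains the thickened arc $\{\gamma(t)+u:t\in I,\ |u_j|\le\delta_j\}$.

**Theorem 1.** *Let $n\ge 2$, let $\gamma$ be admissible, and let $2\le q\le p<\infty$, $C_0\ge1$ and $\varepsilon>0$. Partition $[0,1]$ into $N$ equal intervals $I$. Let $f_I$ be Schwartz functions with $\operatorname{supp}\widehat{f_I}\subset\gamma(t_I)+C_0\theta_I$. Then*
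$$\Big\|\sum_If_I\Big\|_p^p\le CN^\varepsilon\max\Big\{N^{\frac p2-\frac pq},\ \max_{\frac1N\le\tau\le1}(N\tau)^{p-\frac pq}\frac{v(1/N)}{v(\tau)}\Big\}\Big(\sum_I\|f_I\|_p^q\Big)^{p/q},$$
*with $C$ independent of $N$ and $\delta$. Apart from $CN^\varepsilon$, the bound is sharp for every choice of the parameters.*

The decoupling theorem of [JO] is the case of the moment curve with $q=p$ and $\delta_2=\dots=\delta_{n-1}=0$. We claim no novelty in that case.

**Corollary 2 (isotropic neighbourhoods).** *Take a compact $C^{n+1}$ curve with $\det(\gamma',\dots,\gamma^{(n)})\neq0$. Let $1/n\le\beta\le1$, $m=\lfloor1/\beta\rfloor$ and $p\ge2$. Partition the curve into arcs $I$ of length $\asymp R^{-\beta}$, and let $\widehat{f_I}$ be supported within distance $R^{-1}$ of $I$. Then $\|\sum f_I\|_p^p\lesssim_\varepsilon R^{E+\varepsilon}\sum\|f_I\|_p^p$, where*
$$E=\max\Big\{\beta\Big(\frac p2-1\Big),\ \ \beta(p-1-s_m)+m-\min\Big(n,\ \min_{m<k\le n}\Big[\frac{p-1}k+\frac{k-1}2\Big]\Big)\Big\}.$$
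*The exponent is sharp for the moment curve.*

**Corollary 3.** *Let $1\le m<n$, and let $\gamma=(t,\dots,t^m,\phi_{m+1},\dots,\phi_n)$ be admissible on $[\frac12,1]$. Let $\Omega$ be an axis-parallel box with sides $N,\dots,N^m,R_{m+1},\dots,R_n$, where $N^{m+1}\gtrsim R_{m+1}\ge\dots\ge R_n>0$. If $p\ge s_n+1$ and $|a_k|\le1$, then*
$$\frac1{|\Omega|}\int_\Omega\Big|\sum_{N/2<k\le N}a_ke\big(x\cdot\gamma(k/N)\big)\Big|^pdx\lesssim_\varepsilon N^\varepsilon\Big(N^{p/2}+\frac{N^{p-s_m}}{R_{m+1}\cdots R_n}\Big).$$
*In particular, Demeter's conjecture (1.3) holds for all $C^5$ functions satisfying (1.2).*

**Corollary 4.** *Let $1\le m<n$ and $\mathfrak B=[0,1]^m\times H_{m+1}\times\dots\times H_n$, where the $H_j$ are intervals with $|H_j|\le N^{m+1-j}$. Then (1.1) holds for $p\ge s_n+1$. If $|\mathfrak B|\ge N^{(1-s_n)/2}$, it holds for all $p>0$.*

So Wooley's conjecture holds for all these boxes. For example, the fourteenth moment of a quartic Weyl sum over $[0,1]^2\times[0,N^{-1}]\times[0,N^{-2}]$ is $O(N^{4+\varepsilon})$. We do not prove the conjecture for arbitrary boxes or measurable sets.

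### 1.3. Method

Guth, Maldague and Oh [GMO], following [DGW], prove small cap estimates for the paraboloid in two steps. Multilinear restriction and refined decoupling reduce the problem to counting the cells that meet many wave packets. These cells are then counted by a high-low decomposition [GSW] of the packet counting function. We adapt this scheme to curves, with two changes.

First, we apply refined decoupling to the *high part of the counting function*, in a dimension that varies with the scale (Lemma 6). Second, we count a packet of amplitude $b$ with weight $\min(b^2,Ab)$. This weight is concave in $b^2$, which lets us compare consecutive scales without pruning the function. Induction on scales therefore remains available.

We also use the broad-narrow reduction of [BG], the stopping time of [GMW], the observation in [GM] that the high frequencies lie near a cone, and the slicing of cones from [PS]. Refined decoupling goes back to [GIOW] and, independently, to Du and Zhang. A weighted formulation for curves is in [CLPY].

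The only deep result we use is the following, for $d\le n-1$.

**Theorem A** ([BDG]; see also [GLYZ]). *Let $g_1,\dots,g_K$ be Schwartz functions on $\mathbb R^d$. Suppose $\widehat{g_i}$ is supported within $O(K^{-d})$ of $\{(y,\dots,y^d):\frac{i-1}K\le y\le\frac iK\}$. Then*
$$\Big\|\sum g_i\Big\|_{2s_d}\le C_\varepsilon K^\varepsilon\Big(\sum\|g_i\|_{2s_d}^2\Big)^{1/2}.$$

## 2. Preliminaries

### 2.1. Geometry

The $i$-th entry of $L(t)^{-1}\gamma^{(j)}(t)$ is $U_{ij}(t)$, which vanishes for $j<i$. The $j$-th column of $L$ is a bounded combination of $\gamma',\dots,\gamma^{(j)}$, and the first column is $\gamma'$. Taylor's theorem therefore gives
$$\begin{aligned}\big(L(t)^{-1}(\gamma(t+h)-\gamma(t))\big)_i&=O(|h|^i),\\ \big(L(t)^{-1}L(t+h)\big)_{ij}&=O(|h|^{i-j})\qquad(j\le i),\\ \big(L(t)^{-1}L(t+h)\big)_{i1}&=c_i(t)h^{i-1}+O(|h|^i),\end{aligned}\tag{2.1}$$
where $c_i=U_{ii}/(i-1)!$ satisfies $|c_i|\asymp1$. For $j\le i$ and $\sigma\le1$ we have $\sigma^{i-j}w_j(\sigma)\le w_i(\sigma)$. Hence
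$$\gamma(t)-\gamma(t_I)\in C\theta_I\quad(t\in I),\qquad\theta_J\subset C\theta_I\quad(t_J\in I,\ |J|\le|I|).\tag{2.2}$$
Also, $L(t)^{\pm1}$ maps any centred axis-parallel box with nondecreasing sides into a bounded dilate of itself.

**Rescaling.** Let $|I|=\kappa$ and $D=\operatorname{diag}(\kappa,\dots,\kappa^n)$, and put
$$\gamma_I(y)=D^{-1}L(t_I)^{-1}\big(\gamma(t_I+\kappa y)-\gamma(t_I)\big).$$
The triangular factors of this curve are $D^{-1}L(t_I)^{-1}L(t)D$ and $D^{-1}U(t)D$, where $t=t_I+\kappa y$. By (2.1), the curves $\gamma_I$ are admissible, with uniform $C^{n+1}$ bounds and uniform lower bounds on the minors. A rescaling of a rescaling is again a rescaling.

For $J\subset I$, the map $D^{-1}L(t_I)^{-1}$ sends $\theta_J$ *exactly* onto the corresponding box for $\gamma_I$ with thicknesses $\delta_j\kappa^{-j}$. These thicknesses are again nondecreasing. The new volume function is $\sigma\mapsto\kappa^{-s_n}v(\kappa\sigma)$. All constants below are uniform over the curves $\gamma_I$ and over $\delta$.

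### 2.2. Conventions

We choose parameters in this order: $\eta\in(0,\frac12)$, then $\varepsilon\in(0,\eta/10)$, then a large integer $K$, and finally $N=K^M$ with $M$ large.

Constants written $C$, or implicit in $\lesssim$, do not depend on $\eta,\varepsilon,K,N$. Those written $C_K$, or implicit in $\lesssim_K$, may depend on $\eta,\varepsilon,K$. We write $X\lessapprox Y$ for $X\le C_KN^{C\varepsilon}Y$. We take $K$ so large that each of the finitely many factors $C^M$ or $C_\varepsilon^M$ below is at most $N^\varepsilon$.

A *scale* is a number $K^{-i}$ with $0\le i\le M$. Intervals are $K$-adic, and each has $K$ children. Put $f_J=\sum_{I\subset J,\,|I|=1/N}f_I$ and $f=f_{[0,1]}$. By (2.2),
$$\operatorname{supp}\widehat{f_J}\subset\gamma(t_J)+C\theta_J.\tag{2.3}$$
Intervals of length $1/K$ are *separated* if their mutual distances are at least $1/K$.

**Lemma 5.** *Let $\pi_k$ be the projection onto the first $k\le n$ coordinates. If $I_1,\dots,I_k$ are separated and $t_i,t_i'\in I_i$, then*
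$$\Big|\pi_k\sum_i\big(\gamma(t_i)-\gamma(t_i')\big)\Big|\gtrsim_K\max_i|t_i-t_i'|.$$

*Proof.* Suppose that the Wronskians $W_j=W(g_1,\dots,g_j)$, $j\le k$, have modulus $\asymp1$. For $y_1<\dots<y_k$, dividing by $g_1$ and subtracting consecutive rows gives
$$\det\big(g_j(y_i)\big)=\prod_ig_1(y_i)\int_{\prod_{i<k}[y_i,y_{i+1}]}\det\big((g_{j+1}/g_1)'(u_i)\big)\,du.$$
The new system has Wronskians $W_{j+1}/g_1^{j+1}$. By induction, and comparison with the same identity for monomials, $\det(g_j(y_i))$ has constant sign and modulus $\asymp\prod_{i<j}(y_j-y_i)$.

Apply this to $g_j=\gamma_j'$. The vector in the lemma is a matrix times $(t_i-t_i')_i$, where the $i$-th column is an average of $\pi_k\gamma'$ over part of $I_i$. This matrix is bounded. By multilinearity its determinant has modulus $\gtrsim_K1$. ∎

### 2.3. Weights

Put $|y|_J=\max_{\xi\in\theta_J}|y\cdot\xi|$, so that $|ue_1|_J=|u||J|$. Call $F\ge0$ *$J$-regular* if
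$$F(x+y)\le C(1+|y|_J)^{n+1}F(x)\qquad\text{for all }x,y.$$
Convolution with a positive measure preserves this property with the same constant.

Fix $\omega\asymp(1+|x|)^{-n-1}$ with $\int\omega=1$, $|\nabla\omega|\lesssim\omega$ and $\operatorname{supp}\widehat\omega\subset[-1,1]^n$. To construct it, convolve $(1+|x|)^{-n-1}$ with a nonnegative band-limited Schwartz function. Let $E_J=L(t_J)\operatorname{diag}(w_j(|J|))$ and $\omega_J(x)=\det(E_J)\,\omega(E_J^Tx)$. Then $\omega_J$ is a $J$-regular probability density with spectrum in $\theta_J$. We have
$$|f_J|^2\lesssim|f_J|^2*\omega_J,\qquad F\lesssim F*\omega_I\quad\text{if $F$ is $J$-regular and }J\subset I.\tag{2.4}$$
The first bound follows from (2.3), a reproducing formula and Cauchy–Schwarz. The second holds because $\omega_I$ has mass $\gtrsim1$ on $\{|y|_I\le1\}$, where $|y|_J\lesssim1$.

We also need two averages in the $x_1$ variable. Fix $\chi\in\mathcal S(\mathbb R)$ with $\widehat\chi=1$ on $[-1,1]$, and put
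$$P_\sigma F(x)=\int F(x-ue_1)\,\tfrac\sigma K\,\chi\big(\tfrac{\sigma u}K\big)\,du.$$
Fix a probability density $\omega^1\asymp(1+|u|)^{-n-3}$ on $\mathbb R$ with spectrum in $[-1,1]$. Let $\nu_\sigma$ be the measure $\frac\sigma K\omega^1(\frac{\sigma u}K)\,du$ on the $x_1$-axis. For $F\ge0$ we have $|P_\sigma F|\lesssim F*\nu_\sigma$. If $F$ is $J$-regular, then
$$K^{-1}F\lesssim F*\nu_\sigma\lesssim_KF\quad(|J|=\sigma),\qquad F*\nu_\sigma\lesssim F\quad(|J|=\sigma/K).\tag{2.5}$$

## 3. The incidence estimate

**Lemma 6.** *Let $\sigma<1$ be a scale. For $|J|=\sigma$, let $F_J$ be integrable and $J$-regular, with $0\le F_J\le1$ and spectrum in $\theta_J$. Put $F=\sum F_J$ and $h=F-P_\sigma F$. Then, for $1\le k\le n$ and $s=s_{k-1}$,*
$$\int|h|^{2s}F^{1-s}\lessapprox\prod_{j=1}^k\frac{\min(w_j(\sigma),\sigma)}{\sigma^j}\ \sum_J\int F_J.$$

*Proof.* A regular function is either identically zero or everywhere positive. We omit zero terms throughout. The case $k=1$ is trivial.

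**Reductions.** The function $h_J=F_J-P_\sigma F_J$ has spectrum in $\theta_J\cap\{\sigma/K\le|\xi_1|\le\sigma\}$. A smooth partition of unity in $\xi_1$, the same for all $J$, splits it into $O_K(1)$ pieces. Each piece has spectrum in a set
$$\theta_J\cap\{|\xi_1-c|\le\sigma K^{-n-1}\},\qquad\sigma/K\le|c|\le\sigma,\tag{3.1}$$
and is $O_K(F_J)$ by regularity. It suffices to treat one value of $c$. After dividing by $C_K$, we may assume that $h_J$ has spectrum in (3.1) and that $|h_J|\le F_J$.

From now on $F_J$ serves only as a majorant. Replace it by
$$\sup_yF_J(x-y)\,(1+K^{-n-1}|y|_J)^{-n-1}.$$
This lies between $F_J$ and $C_KF_J$, and is still at most $1$. We now have
$$F_J(x+y)\le(1+K^{-n-1}|y|_J)^{n+1}F_J(x).\tag{3.2}$$
For $|I|\ge\sigma$, let $h_I=\sum_{J\subset I}h_J$ and $F_I=\sum_{J\subset I}F_J$. Define
$$\mathcal E(\kappa,d)=\sum_{|I|=\kappa}\int\Big(\frac{|h_I|}{F_I}\Big)^{2s_d}F_I^{s_d+1}.$$
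We must bound $\mathcal E(1,k-1)$. Since $|h_I|\le F_I\le|I|/\sigma$,
$$\mathcal E(\kappa,d)\le(\kappa/\sigma)^{s_d-s_{d'}}\mathcal E(\kappa,d')\quad(d'\le d),\qquad\mathcal E(\sigma,d)\le\sum_J\int F_J.\tag{3.3}$$

**One step.** Let $\kappa\ge K\sigma$. We have $\mathcal E(\kappa,0)=\mathcal E(\kappa/K,0)$. For $d\geq 1$, the triangle inequality gives $\mathcal E(\kappa,d)\le C_K\mathcal E(\kappa/K,d)$. We claim that
$$\mathcal E(\kappa,d)\le C_\varepsilon K^\varepsilon\,\mathcal E(\kappa/K,d)\tag{3.4}$$
provided that $1\le d\le n-1$ and
$$K^{n+1}\sigma\le\kappa\le K^{-n-1},\qquad\delta_i\le K^{-n-1}\sigma\kappa^{i-1}\quad(2\le i\le d+1).\tag{3.5}$$

Fix $I$ of length $\kappa$, and define a linear map $\Lambda:\mathbb R^n\to\mathbb R^d$ by
$$(\Lambda\xi)_{i-1}=\frac{(L(t_I)^{-1}\xi)_i}{c\,c_i(t_I)\,\kappa^{i-1}},\qquad2\le i\le d+1.$$
Let $J\subset I$, $y_J=(t_J-t_I)/\kappa$ and $\xi\in\theta_J$. By (2.1),
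$$(L(t_I)^{-1}\xi)_i=\xi_1c_i(t_I)(\kappa y_J)^{i-1}+O(\sigma\kappa^i+\sigma^2\kappa^{i-2}+\delta_i).$$
Hence, by (3.5),
$$\Lambda\xi=\frac{\xi_1}c\,(y_J,\dots,y_J^d)+O(K^{-n}).$$
For a child $I'$ of $I$ and a fixed $x$, this has two consequences.

* By (3.1), the function $z\mapsto h_{I'}(x+\Lambda^Tz)$ has spectrum within $O(K^{-n})$ of the corresponding arc of length $1/K$ of the moment curve in $\mathbb R^d$.
* We have $|\Lambda^Tz|_J\lesssim K|z|$. So, by (3.2), $F_{I'}(x+\Lambda^Tz)$ and $F_{I'}(x)$ agree up to a factor $C(1+K^{-n}|z|)^{n+1}$. The same holds for $F_I$.

Take a band-limited $\psi\in\mathcal S(\mathbb R^d)$ with $|\psi|\ge1$ on the unit ball, and put
$$X_{I'}=\int|\psi(K^{-n}z)\,h_{I'}(x+\Lambda^Tz)|^{2s_d}dz.$$
Theorem A and Hölder's inequality give
$$\begin{aligned}\int_{|z|\le K^n}|h_I(x+\Lambda^Tz)|^{2s_d}dz&\le C_\varepsilon K^\varepsilon\Big(\sum_{I'}X_{I'}^{1/s_d}\Big)^{s_d}\\&\le C_\varepsilon K^\varepsilon F_I(x)^{s_d-1}\sum_{I'}X_{I'}F_{I'}(x)^{1-s_d}.\end{aligned}$$
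Divide by $F_I(x)^{s_d-1}$. Use the second consequence to evaluate all weights at $x+\Lambda^Tz$ instead of $x$; the decay of $\psi$ absorbs the polynomial factors. Integrating in $x$ and summing over $I$ gives (3.4).

**Iteration.** For $\sigma\le\kappa<1$, let $d(\kappa)$ be the number of $j\in\{2,\dots,k\}$ with $\delta_j\le K^{-n-1}\sigma\kappa^{j-1}$. These indices are exactly $2,\dots,d(\kappa)+1$. Put $d(1)=k-1$. Then $d(\kappa)$ is nondecreasing in $\kappa$. Starting from $\kappa=1$, pass repeatedly from $\mathcal E(\kappa,d(\kappa))$ to $\mathcal E(\kappa/K,d(\kappa))$, and then to $\mathcal E(\kappa/K,d(\kappa/K))$.

Condition (3.5) fails for only $O(n)$ scales. So the steps of the first kind cost at most $C_K(C_\varepsilon K^\varepsilon)^M\lessapprox1$ in total.

In the steps of the second kind, each index $j$ is dropped at most once. If this happens at the scale $\kappa'=\kappa/K$, then by (3.3) it costs $(\kappa'/\sigma)^{j-1}$. At that scale $\delta_j>K^{-n-1}\sigma(\kappa')^{j-1}$ and $\kappa'\le1$. The cost is therefore at most $K^{n+1}\min(\delta_j,\sigma)/\sigma^j$. The second bound in (3.3) finishes the proof. ∎

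## 4. Two numerical facts

Put $\rho=p-p/q$, so that $p/2\le\rho\le p-1$. Define
$$\varphi(\tau)=\frac{\tau^\rho}{v(\tau)},\qquad\Psi(\sigma,\kappa)=\max_{\sigma\le\tau\le\kappa}\frac{\varphi(\tau)}{\varphi(\sigma)},\qquad\Phi(\sigma,\kappa)=\max\big\{(\kappa/\sigma)^{\rho-p/2},\Psi(\sigma,\kappa)\big\}.$$
The maximum in Theorem 1 is $\Phi(1/N,1)$.

**Lemma 7.** *(a) If $1/N\le\sigma\le1$, then $\Phi(1/N,\sigma)\,\Psi(\sigma,1)\le\Phi(1/N,1)$.*

*(b) Let $0<\zeta\le1$ and $\sigma\le\tau\le1$. Put $B_k(\tau)=(\tau/\sigma)^\rho\prod_{j\le k}w_j(\sigma)\tau^{-j}$. Then*
$$\min_{1\le k\le n}\zeta^{p-2k}B_k(\tau)\le\Psi(\sigma,1).$$

*Proof.* (a) The function $\log\varphi$ is concave in $\log\tau$. So for $1/N\le\tau'\le\sigma\le\tau\le1$ we have $\varphi(\sigma)\ge\min(\varphi(\tau'),\varphi(\tau))$, and therefore
$$\frac{\varphi(\tau')}{\varphi(1/N)}\cdot\frac{\varphi(\tau)}{\varphi(\sigma)}\le\Psi(1/N,1).$$
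Next, the logarithm of $(N\sigma)^{\rho-p/2}\varphi(\tau)/\varphi(\sigma)$ is convex in $\log\sigma$. So this quantity is largest at $\sigma=1/N$ or at $\sigma=\tau$. Both values are at most $\Phi(1/N,1)$.

(b) The indices $j$ with $\delta_j\le\tau^j$ form a segment $1,\dots,d$. For $j>d$ we have $w_j(\tau)=w_j(\sigma)=\delta_j$, so $B_d(\tau)=\varphi(\tau)/\varphi(\sigma)$. If $2d\le p$, take $k=d$.

Otherwise write $p/2=k+\vartheta$, with $k$ an integer, $1\le k<d$ and $0\le\vartheta<1$. Take the weighted geometric mean of the terms $k$ and $k+1$. The powers of $\zeta$ cancel, so the minimum is at most $B(\tau)$, where $B=B_k^{1-\vartheta}B_{k+1}^\vartheta$. This is a power function of $\tau$. Since $\rho\le p-1$, its exponent is at most
$$(1-\vartheta)(2k-1-s_k)+\vartheta(2k+1-s_{k+1})\le0.$$
Here we used $s_j-2j+1=(j-1)(j-2)/2\ge0$ for integers $j$.

Hence $B(\tau)\le B(\tau')$, where $\tau'=\max(\sigma,\delta_{k+1}^{1/(k+1)})\le\tau$. If $\tau'=\sigma$, then $B(\tau')=1$. If not, then $w_{k+1}(\sigma)=\delta_{k+1}=(\tau')^{k+1}$, and so $B_k(\tau')=B_{k+1}(\tau')=\varphi(\tau')/\varphi(\sigma)$. ∎

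## 5. The broad estimate

Define
$$\operatorname{Br}(x)=\max_{I_1,\dots,I_n\text{ separated}}\ \min_i|f_{I_i}(x)|,\qquad S_\sigma=\Big(\sum_{|J|=\sigma}\|f_J\|_p^q\Big)^{1/q}.$$

**Proposition 8.** *With the maximum taken over scales,*
$$\|\operatorname{Br}\|_p^p\lessapprox N^{p\eta/2}N^{\rho-p/2}S_{1/N}^p+\max_{1/N\le\sigma\le N^{-\eta/2}}\Psi(\sigma,1)\,S_\sigma^p.$$

*Proof.* **Step 1: local amplitudes.** Let $\mu_J$ be the convolution of the densities $\omega_I*\omega_I$ over all $I\supsetneq J$. For $J=[0,1]$ it is the Dirac mass. Put
$$u_J=|f_J|^2*\omega_J*\mu_J.$$
This function is $J$-regular. Young's inequality and at most $2M+1$ applications of (2.4) give
$$\|u_J\|_{p/2}\le\|f_J\|_p^2,\qquad|f_J|^2\le N^\varepsilon u_J.\tag{5.1}$$

Let $|J|=\sigma>1/N$, and let $J',J''$ denote children of $J$. By (2.3), $(f_{J'}\overline{f_{J''}})*\nu_\sigma=0$ unless $|t_{J'}-t_{J''}|\lesssim\sigma/K$. With (2.4) and (2.5), this gives
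$$|f_J|^2*\nu_\sigma\lesssim\sum_{J'}|f_{J'}|^2*\nu_\sigma\lesssim\sum_{J'}|f_{J'}|^2*\omega_{J'}.$$
Convolving with $\omega_J*\omega_J*\mu_J=\mu_{J'}$, we obtain
$$u_J*\omega_J*\nu_\sigma\lesssim\sum_{J'}u_{J'}.\tag{5.2}$$

**Step 2: the counting function.** Fix $\lambda\in2^{\mathbb Z}$, and put
$$A=N^{-\eta}\lambda,\qquad H(u)=\min(u,A\sqrt u),\qquad F_J=H(u_J)*\omega_J,\qquad F^\sigma=\sum_{|J|=\sigma}F_J.$$
The function $H$ is increasing and concave, with $H(0)=0$. So it is subadditive, and $H(cu)\le cH(u)$ for $c\ge1$. In particular $H(u_J)$ is $J$-regular, and $H(u_J)\lesssim F_J$ by (2.4). Jensen's inequality and (5.2) give
$$F_J*\nu_\sigma\le H(u_J*\omega_J*\nu_\sigma)\lesssim\sum_{J'}H(u_{J'})\lesssim\sum_{J'}F_{J'}.$$
Hence, by (2.5), there is $C_1\ge1$, independent of $K$, such that
$$|P_\sigma F^\sigma|\le C_1F^{\sigma/K},\qquad F^\sigma\le C_1KF^{\sigma/K}.\tag{5.3}$$

**Step 3: stopping time.** Let $G=\sum_{|J|=1/N}u_J*\omega_J$. It does not depend on $\lambda$, and $F^{1/N}\le G$. By (5.1) and Hölder's inequality, $\int G^{p/2}\le N^{\rho-p/2}S_{1/N}^p$. For $0\le\ell\le M$, put
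$$T_\ell=(2C_1)^\ell N^{-4\varepsilon}A\lambda\le N^{-3\varepsilon}A\lambda,\qquad U_\lambda=\{\lambda\le\operatorname{Br}<2\lambda,\ G\le T_0\}.$$
Outside $\bigcup_\lambda U_\lambda$ we have $\operatorname{Br}^2\le4N^{\eta+4\varepsilon}G$. That region contributes the first term in the proposition.

Let $x\in U_\lambda$. Then $F^{1/N}(x)\le T_0$. On the other hand, (5.1) gives
$$F^{1/K}(x)\gtrsim H(N^{-\varepsilon}\lambda^2)\ge N^{-\varepsilon}A\lambda,$$
so $F^{1/K}(x)>T_{M-1}$ for large $N$. Let $\ell\ge1$ be the least index such that $F^\sigma(x)>T_\ell$, where $\sigma=K^\ell/N$. This partitions $U_\lambda$ into sets $U_{\lambda,\sigma}$.

Fix a nonempty $U=U_{\lambda,\sigma}$. Write $T=T_\ell$, $F=F^\sigma$, $h=F-P_\sigma F$ and $w_j=w_j(\sigma)$. By (5.3) and the minimality of $\ell$,
$$F\le KT\le N^{-2\varepsilon}A\lambda\quad\text{and}\quad|h|\ge T/2\qquad\text{on }U.\tag{5.4}$$

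**Step 4: the multilinear estimate.** Put $\bar w_j=\max(w_j,\sigma)=\max(\delta_j,\sigma)$ and $|y|_*=\max_j\bar w_j|y_j|$. The $\bar w_j$ are nondecreasing. So for $|J|=\sigma$ we have $\theta_J\subset C\prod[-\bar w_j,\bar w_j]$ and $|y|_J\lesssim|y|_*$. For $|y|_*\le1$, the bound $|\nabla\omega|\lesssim\omega$ and (2.5) give
$$F(x+y)\lesssim F(x),\qquad|h(x+y)-h(x)|\lesssim_K|y|_*F(x).$$
Tile $\mathbb R^n$ by boxes $Q$ with sides $c_K/\bar w_j$, where $c_K>0$ is small. By (5.4), every tile that meets $U$ lies in
$$Y=\{F\le CKT,\ |h|\ge T/4\}.$$
We claim that
$$|U|\lessapprox\Delta\,|Y|,\qquad\text{where }\Delta=\min_{1\le k\le n}\Big(\frac A\lambda\Big)^k\prod_{j\le k}\frac{\bar w_j}\sigma\le1.\tag{5.5}$$

Fix a tile $Q$ and a point $x_0\in Q\cap U$. Call $J$ *good* if $u_J(x_0)\le A^2$, and *bad* otherwise. For $x\in Q$, regularity, (5.1) and (5.4) give
$$\sum_{J\text{ bad}}|f_J(x)|\lesssim N^{\varepsilon/2}\sum_{J\text{ bad}}\frac{H(u_J(x_0))}A\lesssim N^{\varepsilon/2}\frac{F(x_0)}A\le N^{-\varepsilon}\lambda.$$
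Let $g_I$ be the sum of the $f_J$ over good $J\subset I$. Then at each point of $Q\cap U$, some separated tuple satisfies $|g_{I_i}|\ge\lambda/2$ for all $i$. At $x_0$ this gives $\lambda/2\le\sigma^{-1}N^{\varepsilon/2}A$, and hence
$$\sigma\le N^{-\eta/2}.\tag{5.6}$$

Let $\psi$ be a Schwartz function adapted to $\{|x-x_0|_*\le1\}$, with $|\psi|\ge1$ there and spectrum in $C\prod[-\bar w_j,\bar w_j]$. Fix $k\le n$ and separated $I_1,\dots,I_k$. For $J_i\subset I_i$, the function $\psi f_{J_1}\cdots f_{J_k}$ has spectrum in
$$\sum_i\gamma(t_{J_i})+C\prod_j[-\bar w_j,\bar w_j].$$
By Lemma 5, the images of the centres under $\pi_k$ are $\gtrsim_K\sigma$ apart. So these sets have overlap $\lesssim_K\prod_{j\le k}\bar w_j/\sigma$. Plancherel's theorem gives
$$\int_Q\prod_{i\le k}|g_{I_i}|^2\lesssim_K\Big(\prod_{j\le k}\frac{\bar w_j}\sigma\Big)\int|\psi|^2\Big(\sum_{J\text{ good}}|f_J|^2\Big)^k\lessapprox\Big(\prod_{j\le k}\frac{\bar w_j}\sigma\Big)|Q|\,(A\lambda)^k.$$
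The last step uses (5.1), regularity, and $\sum_{J\text{ good}}u_J(x_0)\lesssim F(x_0)\le A\lambda$. Apply Chebyshev's inequality, and sum over the $O_K(1)$ tuples and over the tiles. This proves (5.5).

**Step 5: the measure of $Y$.** For $b\in2^{\mathbb Z}$, let $X_{J,b}=\{b^2\le u_J<4b^2\}$, and put
$$F_{J,b}=\big(H(u_J)1_{X_{J,b}}\big)*\omega_J,\qquad h_b=\sum_J(F_{J,b}-P_\sigma F_{J,b}),$$
$$a_{J,b}=b\,|X_{J,b}|^{1/p},\qquad Z_b=\Big(\sum_Ja_{J,b}^q\Big)^{1/q}.$$
Then $h=\sum_bh_b$ and $0\le F_{J,b}\le4H(b^2)$. The numbers $Z_b$ do not depend on $\lambda$. Since $q\le p$, Minkowski's inequality and (5.1) give
$$\sum_bZ_b^p\le\Big(\sum_J\Big(\sum_ba_{J,b}^p\Big)^{q/p}\Big)^{p/q}\le S_\sigma^p.\tag{5.7}$$

The terms with $b<\lambda N^{-2}$ contribute $O(\lambda^2N^{-3})$ to $|h|$, which is at most $T/12$. Hence $Y$ is covered by the sets
$$Y_\infty=\Big\{\sum_{b\ge\lambda}|h_b|\ge\frac T{12}\Big\},\qquad Y_b=Y\cap\Big\{|h_b|\ge\frac{cT}{\log N}\Big\}\quad(\lambda N^{-2}\le b<\lambda),$$
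with $c>0$ absolute. Since $\|h_b\|_1\lesssim Ab^{1-p}Z_b^p$, Chebyshev's inequality gives
$$\lambda^p|Y_\infty|\lessapprox\sum_{b\ge\lambda}(\lambda/b)^{p-1}Z_b^p.\tag{5.8}$$

Now fix $b$ with $Y_b\neq\emptyset$. Then $T/\log N\lesssim\sigma^{-1}H(b^2)$. Put
$$r=\min\Big(\frac{A\lambda}{H(b^2)},\frac1\sigma\Big)\ge1,\qquad\tau=r\sigma\in[\sigma,1],\qquad\zeta=\frac\lambda{rb}.$$
The numbers $r$, $A\lambda/H(b^2)$ and $T/H(b^2)$ agree up to factors $\lessapprox1$. From $H(b^2)\le Ab$ and $H(b^2)\le b^2$ we obtain, respectively,
$$\zeta\lessapprox1,\qquad A/\lambda\lessapprox r^{-1}\zeta^{-2}.\tag{5.9}$$

Remove from $h_b$ the $r_0=\lfloor c'T/(H(b^2)\log N)\rfloor$ intervals $J$ with the largest $a_{J,b}$. If $c'$ is small, the remaining sum has modulus at least $cT/(2\log N)$ on $Y_b$. Each remaining interval satisfies $a_{J,b}\le(r_0+1)^{-1/q}Z_b$. Therefore
$$\sum_{J\text{ remaining}}|X_{J,b}|\lessapprox b^{-p}r^{1-p/q}Z_b^p.$$

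Apply Lemma 6 to the remaining functions $F_{J,b}/(4H(b^2))$. On $Y_b$ their sum is $\lessapprox r$, and its high part has modulus $\gtrapprox r$. By (2.5), the sum is then also $\gtrapprox r$. So for every $1\le k\le n$,
$$|Y_b|\lessapprox r^{-1-s_{k-1}}\Big(\prod_{j\le k}\frac{\min(w_j,\sigma)}{\sigma^j}\Big)b^{-p}r^{1-p/q}Z_b^p.$$
Multiply this by $\lambda^p=(\zeta rb)^p$ and by the $k$-th term in the definition of $\Delta$. Use (5.9) and the identities $\min(w_j,\sigma)\,\bar w_j=\sigma w_j$ and $s_{k-1}+k=s_k$. We get
$$\lambda^p\Delta|Y_b|\lessapprox\zeta^{p-2k}r^{\rho-s_k}\Big(\prod_{j\le k}\frac{w_j}{\sigma^j}\Big)Z_b^p=\zeta^{p-2k}B_k(\tau)Z_b^p.$$
This holds for every $k$. By (5.9) we may replace $\zeta$ by $\min(\zeta,1)$. Lemma 7(b) then gives
$$\lambda^p\Delta|Y_b|\lessapprox\Psi(\sigma,1)Z_b^p.\tag{5.10}$$

**Step 6: summation.** Fix $\sigma$, and sum (5.8) and (5.10) over $\lambda$. Each $b$ occurs in (5.10) for $O(\log N)$ values of $\lambda$. By (5.5) and (5.7),
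$$\sum_\lambda\lambda^p|U_{\lambda,\sigma}|\lessapprox\Psi(\sigma,1)\sum_bZ_b^p\le\Psi(\sigma,1)S_\sigma^p.$$
At most $M$ scales occur, and they all satisfy (5.6). ∎

## 6. Proof of Theorem 1

**Upper bound.** For $N=K^M$, let $\mathcal D(N)$ be the least constant such that
$$\|f\|_p^p\le\mathcal D(N)\,\Phi(1/N,1)\,S_{1/N}^p$$
for all the curves $\gamma_I$, all $\delta$, and all functions as in the theorem. Trivially $\mathcal D(N)\le N^p$. Rescaling each interval of length $\sigma$ gives
$$S_\sigma^p\le\mathcal D(N\sigma)\,\Phi(1/N,\sigma)\,S_{1/N}^p.\tag{6.1}$$

Any $2n$ distinct intervals of length $1/K$ contain a separated $n$-tuple. So at each $x$, fewer than $2n$ of these intervals satisfy $|f_I(x)|>\operatorname{Br}(x)$. Hence $|f|\le2n\max_{|I|=1/K}|f_I|+K\operatorname{Br}$, and
$$\|f\|_p^p\le CS_{1/K}^p+C_K\|\operatorname{Br}\|_p^p.$$
Combine this with Proposition 8, (6.1) and Lemma 7(a). For large $N$,
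$$\mathcal D(N)\le C\,\mathcal D(N/K)+C_KN^{C\varepsilon}\Big(N^{p\eta/2}+\max_{N'\le N^{1-\eta/2}}\mathcal D(N')\Big),\tag{6.2}$$
where $N'$ runs over powers of $K$.

Given $\eta$, choose $\varepsilon$ with $C\varepsilon<p\eta^2/4$. Then choose $K$ so large that, in addition to the earlier requirements, $CK^{-p\eta}\le1/2$. Suppose that $C'\geq1$ and $\mathcal D(N')\le C'(N')^{p\eta}$ for all $N'<N$. Then (6.2) gives
$$\mathcal D(N)\le C'N^{p\eta}\big(\tfrac12+2C_KN^{-p\eta^2/4}\big).$$
This is at most $C'N^{p\eta}$ once $N$ exceeds a threshold independent of $C'$. Choose $C'$ to cover the smaller values of $N$. By induction, $\mathcal D(N)\le C'N^{p\eta}$ for all powers $N$ of $K$.

For general $N$, take $K^M\le N<K^{M+1}$. Group the $f_I$ according to which interval of length $K^{-M}$ contains $t_I$. Each group has $O(K)$ members. By (2.2), the grouped functions satisfy the support hypothesis with $C_0$ multiplied by a constant independent of $K$. Also $\Phi(K^{-M},1)\lesssim_K\Phi(1/N,1)$. Since $\eta$ is arbitrary, the upper bound follows.

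**Sharpness.** First take $f_I=\pm e(x\cdot\gamma(t_I))\psi(x)$, with random signs and with $\widehat\psi$ supported in a tiny ball about the origin. Khintchine's inequality gives the lower bound $N^{p/2-p/q}$.

Next fix $\tau\in[1/N,1]$. For $I\subset[0,\tau]$, let $\widehat{f_I}$ be a nonnegative bump of integral one adapted to $\gamma(t_I)+\theta_I$. Let the other $f_I$ vanish. The nonzero terms have $\|f_I\|_p^p\asymp1/v(1/N)$. By (2.2), $|f|\gtrsim N\tau$ on $\{|x|_{[0,\tau]}\le c\}$, which has measure $\asymp1/v(\tau)$. This gives the lower bound $(N\tau)^{p-p/q}v(1/N)/v(\tau)$. ∎

## 7. Proofs of the corollaries

**Corollary 2.** Cut the curve into finitely many short pieces. On each piece, apply the inverse of the derivative matrix at one point, and parametrize by the first coordinate. The piece is then admissible.

Apply Theorem 1 with $q=p$, $N\asymp R^\beta$ and $\delta_j=R^{-1}$ for $j\ge2$, grouping boundedly many arcs into each interval. The support hypothesis holds by (2.2), since $w_j(1/N)\gtrsim R^{-1}$ for all $j$. The function $\varphi$ is piecewise a power. So its maximum is attained at $1/N$, at $1$, or at some $R^{-1/k}$ with $m<k\le n$. We have
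$$v(1/N)\asymp R^{-\beta s_m-(n-m)},\qquad v(R^{-1/k})=R^{(k-1)/2-n},\qquad v(1)=1.$$
Substituting these values gives $E$.

For sharpness on the moment curve, take $f_I=e(x\cdot\gamma(t_I))\psi(x/R)$ with $\widehat\psi$ supported in the unit ball and $\psi(0)\ne0$. Random signs give the first term of $E$. For the second, keep only the intervals $I\subset[0,\tau]$. The exponential sum has modulus $\gtrsim N\tau$ whenever $\operatorname{dist}(x_j,N^j\mathbb Z)\le c\tau^{-j}$ for all $j$. This set has density $\gtrsim v(1/N)/v(\tau)$ in $[-cR,cR]^n$. ∎

**Corollary 3.** The sum has period $N^j$ in $x_j$ for $j\le m$. So we may enlarge the first $m$ sides of $\Omega$ to a common length $R_1=\dots=R_m\ge R_{m+1}$, a multiple of $N^m$, without changing the average.

Let $\psi$ be adapted to the enlarged box, with $|\psi|\ge1$ on it and spectrum in $C\prod[-1/R_j,1/R_j]$. By §2.1, Theorem 1 applies to the functions $a_ke(x\cdot\gamma(k/N))\psi(x)$, with $\delta_j=1/R_j$ for $j\ge2$. Take $q=p$. Since $p-1\ge s_n$, the function $\varphi$ is nondecreasing. As $v(1)\ge1$, the average is
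$$\lesssim_\varepsilon N^\varepsilon\big(N^{p/2}+N^pv(1/N)\big).$$
Finally, $v(1/N)\lesssim N^{-s_m}(R_{m+1}\cdots R_n)^{-1}$, because $R_j\lesssim N^{j}$ for $j>m$.

For (1.3), take $n=4$, $m=2$, $R_3=N^\alpha$ and $R_4=N^\beta$. Condition (1.2) is exactly admissibility. Moreover $\alpha\le3$, $s_4+1=11$, and $p-3-\alpha-\beta=p/2$. ∎

**Corollary 4.** Split the sum into ranges $X/2<k\le X$, where $X\le2N$ is a power of $2$. In each range, rescale $x_j$ by $X^j$. For $j>m$ the side lengths become $R_j=|H_j|X^j\lesssim X^{m+1}$. Permute these coordinates so that the $R_j$ are nonincreasing. The permuted curve is admissible on $[\frac12,1]$, since a Wronskian of distinct monomials is a nonzero multiple of a power of $t$.

For $p\ge s_n+1$, Corollary 3 bounds the integral for this range by
$$C_\varepsilon X^\varepsilon\big(|\mathfrak B|X^{p/2}+X^{p-s_n}\big).$$
Summing over the $O(\log N)$ ranges gives (1.1).

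If $|\mathfrak B|\ge N^{(1-s_n)/2}$, the first term of (1.1) dominates at $p=s_n+1$. Hölder's inequality then gives all smaller $p$. ∎
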